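\documentclass[aps,pra,preprint]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Heat conductivity of normal-superfluid interface of a polarized Fermi gas to all orders in orbital magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solving the Bogoliubov equations without expanding in the vector potential, we determine how an orbital magnetic field changes the heat conductivity of the normal-superfluid interface of a polarized Fermi gas. Reciprocity excludes the linear response reported earlier. For a planar interface and a parallel field, both of general profile, we obtain the low-temperature conductivity to all orders in the field and without the Andreev approximation. Its ratio to the zero-field value is an average over Brownian excursions, less the weight of the states that the field binds to the interface. We find from it the quadratic response to a field layer of finite width and explicit results for wide layers and uniform fields. In the deep BCS regime we also solve the problem at every temperature for slowly varying fields of general three-dimensional shape. A weak field of this kind lowers the conductivity by an amount proportional to the $3/2$ power of its strength.
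\end{abstract}

\maketitle

\section{Introduction}

Experiments on imbalanced mixtures of $^6$Li atoms show that a polarized Fermi gas separates at low temperature into a superfluid (SF) core and a normal (N) shell \cite{Zwierlein,Partridge,Shin}. Only excitations above the SF gap can carry heat between the two phases, as Andreev found for superconductors \cite{Andreev}. Van Schaeybroeck and Lazarides \cite{VSL1,VSL2} calculated the resulting exponentially small heat conductivity for a step-like interface, from the BCS regime to unitarity. Later studies have treated unequal masses \cite{EMA2}, spin and mass transport \cite{Parish,Zhang}, and heat flow through nonuniform superconductors and point contacts \cite{Richard,Pershoguba}. An orbital magnetic field, which for neutral atoms can be synthesized \cite{Dalibard}, acts on the excitations through a Doppler shift. This shift has been studied for heat flow along proximity channels, where it is uniform \cite{Tkachov}. In $^3$He-B it is known to act as a classical barrier to ballistic excitations \cite{Pickett,Eltsov}. For the N-SF interface, the only calculation we know of is that of Ebrahimian, Mehrafarin and Afzali \cite{EMA}. Working to first order in the vector potential, for a step-like interface at low temperature, they reported an additional conductivity proportional to the field.

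Here we treat the field nonperturbatively. We first show that the conductivity is even in the field, so that the term reported in \cite{EMA} is absent. We then derive the actual response in two settings. Our main result, Eq.~(\ref{main}), is the low-temperature conductivity to all orders in a parallel field. It follows from the full Bogoliubov equations, for any ratio of the gap to the (positive) chemical potential, and allows for a smooth pair potential and Hartree potentials. The second result, Eq.~(\ref{allT}), holds in the deep BCS regime at every temperature and for slowly varying fields of general shape. It gives a negative, nonanalytic weak-field response, Eq.~(\ref{law}), which we evaluate for the field chosen in \cite{EMA}. As in \cite{VSL1,VSL2,EMA}, transport is ballistic and the mean fields are regarded as given.

\section{Bogoliubov equation in the orbital field}

Let the species $a$ and $b$ have mass $m$, effective charge $e$ and chemical potentials $\mu\pm h$. With $\hbar=k_{\rm B}=1$, an excitation $\psi=(u,v)^{\rm T}$ of energy $E$ obeys
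\begin{equation}
\begin{pmatrix}
\frac{(-i\nabla-e\bm A)^2}{2m}-\mu+U_a & \Delta(\bm r)\\
\Delta^*(\bm r) & -\frac{(-i\nabla+e\bm A)^2}{2m}+\mu-U_b
\end{pmatrix}\psi=\omega\psi,\qquad \omega=E+h. \label{bdg}
\end{equation}
The SF lies at $x>0$, and its bulk Hartree potential is included in $\mu$. We write $\Delta$ for the bulk gap and assume $\mu>0$ and $0<h<\Delta$. Solutions with $E>0$ form the $\alpha$ channel and those with $E<0$ represent the $\beta$ channel. The heat conductivity of an interface of area $\mathcal S$ is therefore
\begin{equation}
\kappa=\frac{1}{2\pi\mathcal S}\int_{-\infty}^{\infty}d\omega\,K(\omega-h)\,{\rm Tr}\,t^\dagger t,\qquad
K(E)=\frac{E^2}{4T^2\cosh^2(E/2T)}, \label{landauer}
\end{equation}
where $t$ is the transmission matrix from N to SF.

The reciprocity argument of mesoscopic transport \cite{Buttiker} applies to (\ref{bdg}) despite the polarization. Complex conjugation replaces $(\bm A,\Delta(\bm r))$ by $(-\bm A,\Delta^*(\bm r))$, leaves $E$ and $h$ unchanged, and exchanges incoming and outgoing waves. Hence ${\rm Tr}\,t^\dagger t$ in the reversed field equals ${\rm Tr}\,t't'^\dagger$ in the original field, where $t'$ describes transmission from SF to N. In the N phase $u$ and $v$ obey ordinary Schr\"odinger equations, which have equally many incoming and outgoing modes, say $n$ in all. If $r$ is the reflection matrix on that side, unitarity gives ${\rm Tr}\,t^\dagger t=n-{\rm Tr}\,r^\dagger r$ and ${\rm Tr}\,t't'^\dagger=n-{\rm Tr}\,rr^\dagger$. These are equal, so
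\begin{equation}
\kappa[\bm A,\Delta(\bm r)]=\kappa[-\bm A,\Delta^*(\bm r)] \label{even}
\end{equation}
for every field, cross section, temperature and imbalance. In \cite{EMA} the pair potential is real and the additional conductivity is odd in $\bm A$, which is incompatible with (\ref{even}).

To find the actual response, consider a planar interface with bounded real profiles $\Delta(x)$ and $U_{a,b}(x)$. We assume that $\Delta(x)-\Delta$ and $U_{a,b}(x)$ decay exponentially in the SF. For $x$ below some $-x_1\le0$ we take $\Delta(x)=0$ and $U_{a,b}$ constant, with $U_a<\Delta$. The vector potential is parallel to the interface and is written as
\begin{equation}
e\bm A(x)=\frac{T}{v_\mu}\,\bm w(x/\lambda),\qquad v_\mu=\sqrt{2\mu/m},\qquad \lambda=\frac{v_\mu}{\sqrt{\Delta T}}. \label{scaling}
\end{equation}
Here $\bm w(s)$ is any continuous function that is constant for $s\ge\ell$ and for $s\le-\ell$, and $\lambda$ is the thermal wavelength of an excitation at the gap edge. We shall let $T\to0$ at fixed $\bm w$. The Doppler shift is then comparable to $T$, and all orders in the field contribute.

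The parallel momentum $\bm k_\parallel$, whose azimuth we call $\theta$, is conserved. Put $\chi=\mu-k_\parallel^2/2m$. The field adds to the Hamiltonian the term $V=D+\tau_3e^2A^2/2m$, where $D=-e\bm k_\parallel\cdot\bm A/m$ and $\tau_3$ is the Pauli matrix. On $x>0$ we omit for now the exponentially decaying terms, which are restored in the next section. The combinations $f=(u+v)/\sqrt2$ and $g=(u-v)/\sqrt2$ then satisfy
\begin{equation}
(\omega-\Delta-D)f=\xi g,\qquad(\omega+\Delta-D)g=\xi f,\qquad
\xi=-\frac{\partial_x^2}{2m}-\chi+\frac{e^2A^2}{2m}. \label{fg}
\end{equation}
In terms of the boundary values $F=(f,f')^{\rm T}$ and $G=(g',-g)^{\rm T}$ at $x=0$, the quasi-particle current is ${\rm Im}(F^\dagger G)/m$. For $\omega=z$ with ${\rm Im}\,z>0$ there are two independent decaying solutions, and integration by parts gives
\begin{equation}
{\rm Im}(F^\dagger G)=2m\,{\rm Im}\,z\int_0^\infty|\psi|^2dx. \label{green}
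\end{equation}
Thus $F$ determines the decaying solution, and $G=M(z)F$ defines an analytic $2\times2$ matrix with ${\rm Im}\,M=(M-M^\dagger)/2i\ge0$. This is a Weyl function \cite{Teschl}. Its values on the real axis describe the outgoing waves. In all estimates we use units $m=\Delta=1$, and $C$ denotes constants independent of $T$ and $\bm k_\parallel$.

Without the field, the wave numbers are $k_{1,2}^2=2m(\chi\pm\Omega)$, with $\Omega^2=z^2-\Delta^2$ and ${\rm Im}\,k_{1,2}>0$. Writing $S=k_1+k_2$, we have $f''=iSf'+k_1k_2f$, and the second of equations (\ref{fg}) yields
\begin{equation}
M_0(z)=\frac{1}{2m(z+\Delta)}\begin{pmatrix}-ik_1k_2S&S^2/2\\S^2/2&iS\end{pmatrix}. \label{M0}
\end{equation}
In general $|S|\le C(|\chi|+|\Omega|)^{1/2}$. For $\chi>0$ the angle between $k_1$ and $k_2$ in the complex plane exceeds $\pi/2$, so $|k_1-k_2|^2\ge|k_1^2+k_2^2|=4m\chi$. Since $S(k_1-k_2)=4m\Omega$, we then also have $|S|\le C|\Omega|/\sqrt\chi$.

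To compare $M$ with $M_0$, let $\psi_1$ be a field-free decaying solution at $z^*$ and $\psi_2$ a decaying solution in the field at $z$. Integration by parts gives $F_1^\dagger(M-M_0)F_2=-2m\int_0^\infty\psi_1^\dagger V\psi_2\,dx$. By (\ref{green}) and the Schwarz inequality,
\[
\|M-M_0\|\le\frac{\sup\|V\|}{{\rm Im}\,z}\sqrt{\|M\|\,\|M_0\|},
\]
so $\|M\|\le3\|M_0\|$ whenever ${\rm Im}\,z\ge\sup\|V\|$. For bounded $\chi$ we have $\sup\|V\|=O(T)$. Hence, for $CT\le Y\le1$,
\begin{equation}
\|M(\Delta+iY)\|\le C\begin{cases}(Y/\chi)^{1/2},&\chi>0,\\ |\chi|^{1/2}+Y^{1/4},&\chi\le0.\end{cases} \label{Mbound}
\end{equation}

We now evaluate $M$ as $T\to0$ at fixed $\chi>0$. Define
\begin{equation}
\begin{gathered}
k=\sqrt{2m\chi},\qquad \nu=\sqrt{\chi/\mu},\qquad \eta=\sqrt{T/\Delta},\qquad \zeta=x/(\nu\lambda),\\
\omega=\Delta+T\varepsilon,\qquad d(\zeta)=D/T=-\bm k_\parallel\cdot\bm w(\nu\zeta)/(mv_\mu).
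\end{gathered} \label{vars}
\end{equation}
We make the exact change of variables
\[
f=\sum_\pm\phi_\pm e^{\pm ikx},\quad f'=ik\sum_\pm\pm\phi_\pm e^{\pm ikx},\quad
g=-\frac{i\eta}{2}\sum_\pm\pm\gamma_\pm e^{\pm ikx},\quad g'=\frac{\eta k}{2}\sum_\pm\gamma_\pm e^{\pm ikx}.
\]
Up to coefficients that vanish with $T$, equations (\ref{fg}) become
\[
\partial_\zeta\phi_\pm=\gamma_\pm-e^{\mp2ikx}\gamma_\mp,\qquad
\partial_\zeta\gamma_\pm=-2(\varepsilon-d)(\phi_\pm+e^{\mp2ikx}\phi_\mp)
\]
on the fixed interval $0\le\zeta\le\ell/\nu$. The oscillating coefficients are bounded, and their integrals over any subinterval tend to zero because $k\nu\lambda\to\infty$. One integration by parts and Gronwall's inequality show that dropping them causes an error $o(1)$, uniformly for bounded complex $\varepsilon$.

At the end of the interval the boundary condition is (\ref{M0}), with $z$ and $\chi$ shifted by the constant vector potential. In the limit it reads $\gamma_\pm=iq\phi_\pm$, where $q=\sqrt{2(\varepsilon-d_\infty)}$ and $d_\infty=d(\infty)$. Both amplitudes are therefore proportional to the Jost solution \cite{Newton} defined by
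\begin{equation}
-\tfrac12\phi_\varepsilon''+d(\zeta)\phi_\varepsilon=\varepsilon\phi_\varepsilon,\qquad
\phi_\varepsilon=e^{iq\zeta}\quad(\zeta\ge\ell/\nu). \label{jost}
\end{equation}
Returning to $F$ and $G$, we find
\begin{equation}
M(\Delta+T\varepsilon)=\frac\eta2\,\frac{\phi'_\varepsilon(0)}{\phi_\varepsilon(0)}\begin{pmatrix}k&0\\0&1/k\end{pmatrix}+o(\eta), \label{Mlimit}
\end{equation}
locally uniformly wherever $\phi_\varepsilon(0)\ne0$. This includes all $\varepsilon$ with ${\rm Im}\,\varepsilon>0$. It also includes all real $\varepsilon>d_\infty$, because there ${\rm Im}(\phi_\varepsilon^*\phi_\varepsilon')=q>0$.

\section{Transmission coefficients}

We match the solutions in the window $|\omega-\Delta|\le Y_T=T\ln(\Delta/T)$, for $-C\sqrt{Y_T}\le\chi\le\mu$. We exclude the strip $|\chi-\Delta-U_b|<T^{3/4}$, in which the hole mode of the N phase opens. Everything left out here is estimated in the next section.

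For $x<-x_1$ the components decouple. At $\omega=\Delta$ and zero field their wave numbers are given by $k_p^2=2m(\chi+\Delta-U_a)$ and $k_h^2=2m(\chi-\Delta-U_b)$, with $k_h=-i|k_h|$ for an evanescent hole. The N side is equivalent to the conditions
\begin{equation}
u'-l_uu=s_u,\qquad v'-l_vv=s_v\qquad(x=-x_1), \label{Nside}
\end{equation}
where $l_{u,v}$ are the logarithmic derivatives of the outgoing or decaying waves. For unit incident current in one mode, constancy of the Wronskian gives $|s|^2=4m|{\rm Im}\,l|$ in that mode, and $s=0$ in the other. The variable part of $V$ has an absolute integral $O(T\lambda)=O(T^{1/2})$, whereas the wave numbers are at least of order $T^{3/8}$. The Born series for these waves thus gives $l_u+ik_p\to0$ and $l_v-ik_h\to0$ uniformly.

Next we restore the exponential tails on $x>0$. Let $\mathcal U(x)$ and $\mathcal U_1(x)$ be the transfer matrices from $0$ to $x$ with and without them. At $\omega=\Delta$, $V=0$ and $0\le\chi\le\mu$ all SF wave numbers are real. For any $\delta>0$ and small enough $T$ we therefore have $\|\mathcal U_1^{\pm1}(x)\|\le C_\delta e^{\delta x}$. The equation for $\mathcal U_1^{-1}\mathcal U$ then has an exponentially decaying coefficient, so this matrix has an invertible limit as $x\to\infty$, continuous in $\omega$, $\chi$ and $V$. The limit maps each exact solution to the solution of (\ref{fg}) with the same asymptotic form and the same current.

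Expressed through the boundary values of the latter solution, conditions (\ref{Nside}) take the form $\mathcal AF+\mathcal BG=s_j$, where $j$ labels the incident mode. The transmission coefficient, summed over incident particles and holes, is exactly
\begin{equation}
W=\frac1m\sum_jF_j^\dagger({\rm Im}\,M)F_j\le2,\qquad F_j=(\mathcal A+\mathcal BM)^{-1}s_j. \label{Wexact}
\end{equation}
As $T\to0$, the $2\times2$ matrices $\mathcal A$ and $\mathcal B$ tend uniformly to their values $\mathcal A_0(\chi)$ and $\mathcal B_0(\chi)$ at zero field and $\omega=\Delta$. These are continuous in $\chi$. Our last assumption about the interface is that it has no resonance exactly at the gap edge:
\begin{equation}
\det\mathcal A_0(\chi)\ne0\qquad(0\le\chi\le\mu). \label{nonres}
\end{equation}
A violation would require a complex function of one real variable to vanish. For a step interface, $\det\mathcal A_0\propto k_p+k_h$, and (\ref{nonres}) always holds.

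Equations (\ref{Mlimit}) and (\ref{Wexact}) now give, locally uniformly in $\varepsilon>d_\infty$,
\begin{equation}
W=\eta\,\Lambda(\chi)\,\frac{\sqrt{2(\varepsilon-d_\infty)}}{|\phi_\varepsilon(0)|^2}+o(\eta),\qquad
\Lambda(\chi)=\sum_j\frac{k^2|f_j|^2+|f_j'|^2}{2mk}, \label{W}
\end{equation}
where $(f_j,f_j')^{\rm T}=\mathcal A_0^{-1}s_j$ is evaluated at zero field. For $\varepsilon<d_\infty$ the bulk SF has no propagating mode and $W=0$. The interface and the field thus enter through separate factors, with $0<\Lambda\le C\chi^{-1/2}$. For a step we set $u=v=f/\sqrt2$ and $u'=v'=f'/\sqrt2$ in (\ref{Nside}) and obtain
\begin{equation}
\Lambda=\frac{4\,[\,k_p(k^2+|k_h|^2)+(k^2+k_p^2)\,{\rm Re}\,k_h]}{k\,|k_p+k_h|^2}. \label{Lambda}
\end{equation}
Without Hartree potentials this reduces to $\Lambda=2(\sqrt{\chi+\Delta}+{\rm Re}\sqrt{\chi-\Delta})/\sqrt\chi$, which tends to $4$ in the deep BCS regime.

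The field produces narrow resonances near grazing incidence, so we need a uniform bound before we can integrate (\ref{W}). With $J=(M+i)^{-1}$, which has $\|J\|\le1$, define
\[
P(z)={\rm Re\,Tr}(MJ)={\rm Tr}\,[J^\dagger(M^\dagger M+{\rm Im}\,M)J].
\]
This function is bounded and harmonic in the upper half plane, and $0\le P\le2\|M\|$. By (\ref{nonres}) there is a $\delta_0>0$ such that the $F_j$ are uniformly bounded when $\|M\|\le\delta_0$. In that case $W\le C\,{\rm Tr\,Im}\,M\le C(1+\delta_0)^2P$. When $\|M\|>\delta_0$ we have $P\ge\|MJ\|^2\ge\delta_0^2/(1+\delta_0)^2$, while $W\le2$. So $W\le CP$ in both cases. Poisson's formula for $P(\omega_0+iY)$ then gives, for any interval in the window,
\begin{equation}
\int_{\omega_0-Y}^{\omega_0+Y}W\,d\omega\le CY\,P(\omega_0+iY)\le 2CY\,\|M(\omega_0+iY)\|. \label{Wbound}
\end{equation}

In the deep BCS regime we can dispense with planar symmetry and low temperature. Take a step interface, and consider the ray $\bm r_0+s\bm n$ that enters the SF at the point $\bm r_0$. For momentum $\sigma mv_\mu\bm n$, with $\sigma=\pm1$, the Andreev equation \cite{Andreev} at $s>0$ is
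\begin{equation}
[-i\sigma v_\mu\tau_3\partial_s+D(s)+\Delta\tau_1]\psi=\omega\psi,\qquad D=-\sigma ev_\mu\,\bm n\cdot\bm A(\bm r_0+s\bm n). \label{andreev}
\end{equation}
Let $\bm A$ be a fixed function of $(\bm r-\bm r_0)/L$ whose derivative along each ray is continuous and integrable, and let $L\to\infty$. It suffices to treat $\sigma=1$, since the other case follows by exchanging $u$ and $v$.

The ratio $r=v/u$ for the outgoing solution obeys the Riccati equation \cite{Schopohl}
\[
iv_\mu r'=2(\omega-D)r-\Delta(1+r^2).
\]
The ratio $\tilde r=u/v$ for the solution with $u(0)=0$ obeys the same equation with $i\to-i$. Constancy of the two currents and of the Wronskian gives, at any $s$,
\begin{equation}
W=1-|r(0)|^2=\frac{(1-|r(s)|^2)(1-|\tilde r(s)|^2)}{|1-r(s)\tilde r(s)|^2}. \label{Wray}
\end{equation}
For constant $D$ the fixed points are $r_0(\omega-D)$ and its reciprocal, where $r_0(\omega)=\Delta/(\omega+\Omega)$ and the branch has $|r_0|\le1$. There are two ranges of energy.

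\noindent i) Suppose $\omega>\sup D+\Delta$ or $\omega<\inf D-\Delta$. We expand $\psi$ in the local modes $(1,r_0)^{\rm T}$ and $(r_0,1)^{\rm T}$, normalized to unit current. Their coupling $r_0'/(1-r_0^2)$ is integrable, and their relative phase oscillates at a rate proportional to $L$ in the variable $s/L$. The averaging argument used above removes the coupling, so $r(0)\to r_0(\omega-D(0))$.

\noindent ii) Suppose $|\omega-D_*|<\Delta$, where $D_*$ is the value of $D$ at some fixed $s/L>0$. At complex energy, $r$ and $\tilde r$ are analytic and bounded by $1$. Near the chosen point, any limit of either is a solution of its Riccati equation with $D=D_*$ that stays in the unit disk on the whole line. Only $r_0$ does so, since every other solution tends to $1/r_0$ at one end. Hence $r,\tilde r\to r_0(z-D_*)$ in the upper half plane, and their boundary values converge weakly. In the energy range considered, $|r_0|=1$ and $r_0^2\ne1$. Functions bounded by $1$ that converge weakly to a function of modulus $1$ converge in mean square. By (\ref{Wray}), $W\to0$ in measure.

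Countably many ranges of type ii cover the interval $\mathcal I=(\inf D-\Delta,\sup D+\Delta)$. Since $0\le W\le1$, under the energy integral we may put
\begin{equation}
W=\begin{cases}W_0(\omega-D(0)),&\omega\notin\mathcal I,\\0,&\omega\in\mathcal I,\end{cases}
\qquad W_0(\omega)=\frac{2\sqrt{\omega^2-\Delta^2}}{|\omega|+\sqrt{\omega^2-\Delta^2}}. \label{Wslow}
\end{equation}
This combines Andreev's coefficient $W_0$ with the flow barrier familiar from $^3$He-B \cite{Pickett,Eltsov}.

\section{Heat conductivity}

For the planar problem, (\ref{landauer}) reads
\[
\kappa=\frac{m}{4\pi^2}\int_{-\infty}^\mu d\chi\int\frac{d\theta}{2\pi}\int d\omega\,K(\omega-h)\,W.
\]
In the window, $K=(\Delta-h)^2T^{-2}e^{-(\Delta-h)/T}e^{-\varepsilon}[1+o(1)]$. We take out the prefactor of $e^{-\varepsilon}$ and show that the remaining integral is of order $T^{3/2}$. The bulk SF spectrum permits transmission only for $|\omega|\ge\Delta-CT$ and $|\chi|\le C(1+|\omega|)$. The regions contribute as follows.

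\noindent i) The branch $\omega<0$ is exponentially smaller, because $h>0$. Energies above the window give $O(T^2)$, because $W\le2$.

\noindent ii) The excluded strip gives $O(T^{7/4})$, again because $W\le2$.

\noindent iii) For $\chi<0$ the threshold is $\sqrt{\Delta^2+\chi^2}+O(T)$, so only $|\chi|\le C\sqrt{Y_T}$ contributes in the window. By (\ref{Mbound}) and (\ref{Wbound}) this region gives $O(Y_T^{7/4})=o(T^{3/2})$.

\noindent iv) For the remaining $\chi>0$, the same bounds give $\int_{|\varepsilon|<n}W\,d\varepsilon\le C\eta\,n^{3/2}\chi^{-1/2}$ for $C\le n\le Y_T/T$. Thus $\eta^{-1}\int e^{-\varepsilon}W\,d\varepsilon$ is dominated by the integrable function $C\chi^{-1/2}$, and large $\varepsilon$ contributes uniformly little.

It remains to check the neighborhood of $\varepsilon=d_\infty$ at fixed $\bm k_\parallel$. The function $\phi_\varepsilon(0)$ is entire in $q$. It has at most a simple zero at $q=0$, since $|\phi_\varepsilon(0)\phi'_\varepsilon(0)|\ge q$ for $q>0$. Equations (\ref{Wbound}) and (\ref{Mlimit}), used at $\varepsilon=d_\infty+i\delta$, then show that the interval $|\varepsilon-d_\infty|<\delta$ contributes $O(\sqrt\delta)$ to the limit of $\eta^{-1}\int W\,d\varepsilon$.

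We may therefore integrate (\ref{W}). For every interface satisfying (\ref{nonres}) and every field of the form (\ref{scaling}),
\begin{equation}
R\equiv\lim_{T\to0}\frac{\kappa}{\kappa^{(0)}}=\langle Z[d]\rangle,\qquad
Z[d]=\frac{2}{\sqrt\pi}\int_{d_\infty}^\infty d\varepsilon\,\frac{e^{-\varepsilon}\sqrt{\varepsilon-d_\infty}}{|\phi_\varepsilon(0)|^2}. \label{main}
\end{equation}
The brackets denote the normalized average over $0<\chi<\mu$ and $\theta$ with weight $\Lambda(\chi)\,d\chi\,d\theta$. The zero-field conductivity is
\begin{equation}
\kappa^{(0)}\simeq\frac{m}{4\pi^2}\sqrt{\frac\pi2}\,\frac{(\Delta-h)^2e^{-(\Delta-h)/T}}{\sqrt{\Delta T}}\int_0^\mu\Lambda\,d\chi. \label{k0}
\end{equation}
For $\Lambda=4$ this reproduces the $\alpha$-channel term of Eq.~(8) of \cite{VSL1}. The structure of the interface affects $R$ only through the weight $\Lambda$. For given mean fields, $R$ does not depend on the imbalance $h$.

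There is a useful second form of (\ref{main}). Let $\rho$ be the spectral measure of $\hat h=-\frac12\partial_\zeta^2+d$ on $\zeta>0$ with a hard wall at the origin, normalized to $(2/\sqrt\pi)\sqrt\varepsilon\,d\varepsilon$ for $d=0$. Above $d_\infty$ it has the density appearing in (\ref{main}), and below $d_\infty$ it consists of finitely many bound states \cite{Teschl,Newton}. Its Laplace transform is $\sqrt{\pi/2}\,\partial_\zeta\partial_{\zeta'}e^{-t\hat h}(\zeta,\zeta')$ at $\zeta=\zeta'=0$. The Feynman-Kac formula with a hard wall \cite{Majumdar,Janson} gives
\begin{equation}
\int e^{-t\varepsilon}d\rho=t^{-3/2}\,\mathbb E\exp\Big[-t\int_0^1d(\sqrt t\,X_\tau)\,d\tau\Big], \label{FK}
\end{equation}
where $X_\tau$ is a standard Brownian excursion. Since $d$ is odd in $\bm k_\parallel$,
\begin{equation}
R=\Big\langle\mathbb E\cosh\int_0^1d(X_\tau)\,d\tau\Big\rangle-\Big\langle\int_{\varepsilon<d_\infty}e^{-\varepsilon}d\rho\Big\rangle. \label{exc}
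\end{equation}
The first term always enhances the conductivity. The second removes the excitations that the field binds to the interface, which cannot reach the bulk SF. We now evaluate their competition in three cases.

\noindent i) \emph{Weak field in a layer of fixed width.} Put $\bm w=w_0\hat{\bm w}$ and $d=w_0\hat d$, and let $w_0\to0^+$. Then
\begin{equation}
R=1+(C_1-C_2)\,w_0^2+o(w_0^2), \label{quad}
\end{equation}
where
\begin{align*}
C_1&=2\Big\langle\int_0^\infty\!\!\int_0^\infty \hat d(\zeta)\hat d(\zeta')\big[e^{-2\max(\zeta,\zeta')^2}-e^{-2(\zeta+\zeta')^2}\big]d\zeta\,d\zeta'\Big\rangle,\\
C_2&=\frac{2\mu\Lambda_0}{\int_0^\mu\Lambda\,d\chi}\int\frac{d\theta}{2\pi}\int_0^\infty\mathcal N(\nu',\theta)\,d\nu'.
\end{align*}
Here $\Lambda_0=\lim_{\chi\to0}\nu\Lambda$, and $\mathcal N(\nu',\theta)$ is the total $\rho$-weight of the bound states of the potential $-(\bm k_\parallel/k_\parallel)\cdot\hat{\bm w}(\nu'\zeta)$.

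To obtain $C_1$, expand the resolvent of $\hat h$ at energy $-p^2/2$ to second order, using the free kernel $(e^{-p|\zeta-\zeta'|}-e^{-p(\zeta+\zeta')})/p$. Its mixed derivative at the wall has the second-order kernel $4(e^{-2p\max(\zeta,\zeta')}-e^{-2p(\zeta+\zeta')})/p$. The inverse Laplace transform of $e^{-py}/p$ at $t=1$ is $e^{-y^2/2}/\sqrt{2\pi}$, which gives the stated expression.

To obtain $C_2$, put $w_1=w_0\sqrt{1-\nu^2}$ and rescale $\zeta$ by $\sqrt{w_1}$. The bound-state term becomes $w_1^{3/2}\mathcal N(\nu/\sqrt{w_1},\theta)[1+O(w_0)]$. The function $\mathcal N$ is bounded, by (\ref{FK}). It vanishes at large $\nu'$, because there is no bound state if $2\int\zeta|d-d_\infty|\,d\zeta<1$ \cite{Bargmann}. Only small $\nu$ contributes, where $\Lambda\,d\chi\simeq2\mu\Lambda_0\,d\nu$, and (\ref{quad}) follows.

Both coefficients are non-negative. For a step without Hartree potentials, $\Lambda_0=2\sqrt{\Delta/\mu}$. Thus $C_2$ vanishes in the deep BCS limit, where the quadratic response is an enhancement.

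\noindent ii) \emph{Wide layer.} Let $\bm w$ be a fixed function of $s/\ell$, and let $\ell\to\infty$. The right side of (\ref{FK}) tends to $t^{-3/2}e^{-td_0}$, where $d_0=d(0)$. By the continuity theorem for Laplace transforms, $\rho$ tends to the free measure shifted by $d_0$. This measure has no atoms, so we may restrict it to $\varepsilon>d_\infty$ and find
\begin{equation}
R=\Big\langle e^{-d_0}\,\frac{\Gamma\big(\frac32,\max(d_\infty-d_0,0)\big)}{\Gamma(\frac32)}\Big\rangle, \label{wide}
\end{equation}
where $\Gamma(\frac32,y)$ is the upper incomplete gamma function. Only $\bm A(0)$ and the flux through the layer matter. For small $y$, $\Gamma(\frac32,y)/\Gamma(\frac32)=1-4y^{3/2}/(3\sqrt\pi)+O(y^{5/2})$. Averaging over $\theta$ gives
\begin{equation}
R=1-\frac{2\,\Gamma(5/4)}{3\pi\,\Gamma(7/4)}\big\langle(1-\nu^2)^{3/4}\big\rangle
\Big|\frac{ev_\mu}{T}\int_0^\infty\bm B\,dx\Big|^{3/2}+O(w^2). \label{32}
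\end{equation}
The sign and the exponent are the same for every interface. In the deep BCS limit the remaining average is $4/7$, and the total coefficient is about $0.12$.

\noindent iii) \emph{Uniform field.} Take $\bm A=B\min(x,\ell\lambda)\hat{\bm y}$ in the SF, and let $\ell\to\infty$ at fixed $\beta=|eB|v_\mu^2/\sqrt{\Delta T^3}$. For half of the directions $d$ increases. For these, (\ref{FK}) with $t=1/2$ gives $Z\le2^{3/2}e^{-d_\infty/2}\to0$. For the other half there are no bound states, and monotone convergence in (\ref{FK}) gives
\begin{equation}
R=\tfrac12\big\langle\mathbb E\exp\big(\beta\nu\sqrt{1-\nu^2}\,|\sin\theta|\,\mathcal X\big)\big\rangle,\qquad \mathcal X=\int_0^1X_\tau\,d\tau. \label{airy}
\end{equation}
The area $\mathcal X$ has the Airy distribution, whose exponential moments are finite and which has $\mathbb E\mathcal X=\sqrt{\pi/8}$ and $\mathbb E\mathcal X^2=5/12$ \cite{Majumdar,Janson}. For constant $\Lambda$, the $n$th moment of $\nu\sqrt{1-\nu^2}|\sin\theta|$ is $2^{-n}/(n+1)$. In the deep BCS limit, therefore,
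\begin{equation}
R=\frac12\sum_{n=0}^\infty\frac{\mathbb E\mathcal X^n}{(n+1)!}\Big(\frac\beta2\Big)^n
=\frac12+\sqrt{\frac\pi8}\,\frac\beta8+\frac{5\beta^2}{576}+\dots
\end{equation}
A weak field that extends far into the SF halves the conductivity. A stronger field raises it again, on the scale $|eB|\sim\sqrt{\Delta T^3}/v_\mu^2$, and $R$ grows without bound as $\beta$ increases.

Finally, we turn to slowly varying fields of general shape in the deep BCS regime. By (\ref{Wslow}), the local conductivity at $\bm r_0$ is, at every temperature,
\begin{equation}
\kappa=\frac{m\mu}{2\pi^2}\;\overline{\int_{\omega\notin\mathcal I}d\omega\,K(\omega-h)\,W_0(\omega-D(0))}. \label{allT}
\end{equation}
The bar averages over $\sigma=\pm1$ and over the hemisphere $n_x>0$ with weight $n_x\,d^2n/\pi$. For planar fields with monotonic $D$, the low-temperature limit of (\ref{allT}) is (\ref{wide}), so the two independent derivations agree. If $D$ has an interior barrier, the limits $T\to0$ and $L\to\infty$ do not commute: (\ref{wide}) takes $T\to0$ first and retains tunneling through the barrier, whereas (\ref{allT}) does not.

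For a weak field, shift $\omega$ by $D(0)$ and write (\ref{allT}) as the integral over all $|\omega|>\Delta$ minus the blocked part. The first integral differs from its zero-field value by $O(A^2)$, since the linear term cancels between $\sigma=\pm1$. The blocked part consists of two intervals adjoining the gap edges. Their lengths are $D_+=\sup D-D(0)$ and $D(0)-\inf D$, and these are exchanged by $\sigma\to-\sigma$. Now $W_0\le2\sqrt{2(|\omega|-\Delta)/\Delta}$, with asymptotic equality at the edges, and $K$ is bounded. If $\overline{D_+^{3/2}}$ is finite, dominated convergence gives
\begin{equation}
\kappa-\kappa^{(0)}=-\frac{2\sqrt2\,m\mu}{3\pi^2\sqrt\Delta}\,[K(\Delta-h)+K(\Delta+h)]\;\overline{D_+^{3/2}}+o(|A|^{3/2}). \label{law}
\end{equation}

As an example, take the field of \cite{EMA}, $\bm A=c\,(x-x_0,\,y,\,z)/(x-x_0)^3$, with $x_0=-L$ and $\bm r_0=0$. With $\nu=n_x$ and $t=L/(x+L)\in(0,1]$,
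\[
\bm n\cdot\bm A=\frac{c}{x_0^2}\,\frac{t^2-(1-\nu^2)t^3}{\nu}.
\]
The last fraction equals $\nu$ at the interface and has infimum $0$. Its maximum is $4/[27\nu(1-\nu^2)^2]$ for $\nu^2<1/3$, and $\nu$ otherwise. Hence
\begin{equation}
\overline{D_+^{3/2}}=\Big|\frac{ecv_\mu}{x_0^2}\Big|^{3/2}
\bigg\{\frac27+\int_0^{1/\sqrt3}\nu\Big[\frac{4}{27\nu(1-\nu^2)^2}-\nu\Big]^{3/2}d\nu\bigg\},
\end{equation}
and the integral converges. When this field is weak and slowly varying, it lowers the conductivity on its axis in proportion to $|c|^{3/2}$, for either sign of $c$. At low temperature the reduction depends on the imbalance through the factor $(\Delta-h)^2e^{-(\Delta-h)/T}$, just as $\kappa^{(0)}$ does. The relative sensitivity of the interface to the field is therefore independent of $h$, and by (\ref{law}) it grows as $T^{-3/2}$ on cooling, as long as the Doppler shift remains small compared with $T$.

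\end{document}
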